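\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vac}{\delta_{\emptyset}}

\begin{document}
\title{The exact threshold of fully-connected bond percolation on $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fully-connected bond percolation is Bernoulli percolation on $\Z^d$, $d\ge2$, conditioned to have a single open cluster. Dereudre proved that its stationary states pass from the vacuum to an infinite cluster at a threshold $p^*(d)$, for which he gave bounds. We show that $p^*(d)=1/(1+\tau_d)$, where $\tau_d$ is the growth constant of bond lattice animals, and we describe both regimes without assuming stationarity. Below $p^*$ every thermodynamic limit is the vacuum and there is no Gibbs measure. Above $p^*$ no limit has a vacuum part, and close to $p^*$ the density of open edges is at least $c(p-p^*)/|\log(p-p^*)|$. For $d\ge17$ the density is at most $C(p-p^*)$, so the transition is continuous and its exponent is $1$. The critical case remains open for $d\le16$.
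\end{abstract}

{\it key words:} conditioned percolation, lattice animals, phase transition, DLR equations, critical exponent.

\section{Introduction}

Open each edge of $\Z^d$ independently with probability $p$, and require the open edges to form one connected set. This event has probability zero, and Dereudre \cite{D} gave two meanings to the conditioning. The first is the set $\LL(p)$ of limits of finite volume models with arbitrary boundary conditions. The second is the set $\G(p)$ of solutions of the DLR equations. For stationary measures he proved a phase transition at a threshold $p^*(d)$. He also gave bounds, from which $0.128<p^*(2)<0.202$ and $p^*(d)\sim e^{-1}p_c(d)$ as $d\to\infty$, where $p_c(d)$ is the Bernoulli threshold.

That paper leaves open the value of $p^*(d)$, the behaviour of non-stationary states, and whether a limit can give positive mass to the empty configuration when $p>p^*(d)$. It also mentions the possibility of a liquid-gas transition at $p^*(d)$. We know of no later progress on these questions. Our main result is the identity
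\[
p^*(d)=\frac1{1+\tau_d},
\]
with $\tau_d$ the growth constant of bond lattice animals, together with the following description.
\begin{itemize}
\item (subcritical regime) Every limit, stationary or not, is the vacuum, and $\G(p)$ is empty.
\item (supercritical regime) In every limit and every Gibbs measure, the probability of an empty cube is exponentially small in its volume. The density grows at least linearly in $p-p^*$, up to a logarithm.
\item (critical point, $d\ge17$) There is no stationary Gibbs measure at $p^*$, and the density grows at most linearly.
\end{itemize}

The closest earlier results concern self-avoiding walks in a box. Their transition to a dense phase takes place at the inverse of the connective constant \cite{WG,Mad}, and Duminil-Copin, Kozma and Yadin \cite{DKY} showed that supercritical walks fill space. The relations between $\tau_d$ and Bernoulli percolation are studied in \cite{Ham,GP}. Once $p^*$ is identified, the bounds of \cite{D} become bounds on $\tau_d$ of the kind considered there. In high dimension, animals are understood up to their critical point through the lace expansion \cite{HS,FH}, and Liu and Slade \cite{LS} treat spread-out animals on a torus just below that point. Our density estimates concern the other side of the critical point, where the animal occupies a positive fraction of the volume.

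Section \ref{s:model} presents the model, the results and the ideas. Section \ref{s:pressure} estimates the pressure in terms of lattice animals. The theorems are deduced in Section \ref{s:proofs}.

\section{The fully connected bond percolation model}\label{s:model}

\subsection{Description of the model}

Let $\EE$ be the set of nearest-neighbour edges of $\Z^d$, $d\ge2$. We identify a configuration with its set $\om\subset\EE$ of open edges. We write $|\om|$ for their number and $V(\om)$ for the set of their endpoints. The \emph{vacuum} $\vac$ is the Dirac mass at the empty configuration. A \emph{cube} is a translate of $\La_n=\{-n,\dots,n\}^d$, $n\ge1$. For a cube $B$, the set $\EE_B$ consists of the edges with both endpoints in $B$, and $\partial B$ of the vertices of $B$ with a neighbour outside $B$. An index $n$ stands for $\La_n$. Throughout,
\[
x=\frac p{1-p}.
\]

{\it Thermodynamic limits.} A boundary condition $\xi$ on $B$ is a partition of $\partial B$ into classes, each declared open or closed. Given $\om\subset\EE_B$, contract each class to a point, and keep only the open classes, the edges of $\om$ and their endpoints. We call $\om$ \emph{allowed} if this graph has exactly one component. Bernoulli percolation conditioned on being allowed is the measure
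\[
Q_B^\xi(\om)=\frac{x^{|\om|}}{Z_B^\xi(x)}\,\mathbf 1_{\{\om\text{ allowed}\}}.
\]
The set $\LL(p)$ consists of the weak accumulation points of all sequences $(Q_n^{\xi_n})_{n\ge1}$.

{\it Gibbs measures.} The set $\G(p)$ consists of the measures $P$ with two properties. First, $\om$ is almost surely non-empty and connected. Second, given the edges outside any bounded window, the configuration inside is Bernoulli percolation conditioned on $\om$ being non-empty and connected.

The stationary elements of these sets form $\LL_s(p)$ and $\G_s(p)$. These are the definitions of \cite{D}. By \cite[Theorem 2]{D} there is $p^*=p^*(d)\in(0,1)$ such that $\LL_s(p)=\{\vac\}$ and $\G_s(p)=\emptyset$ for $p<p^*$, while $\LL_s(p)\cap\G_s(p)\neq\emptyset$ for $p>p^*$.

{\it Lattice animals.} An \emph{animal} is a finite, non-empty, connected set of edges. We write $v\in A$ for $v\in V(A)$. Let $a_n$ be the number of animals with $n$ edges, up to translation. Gluing the lexicographically last vertex of one animal to the first vertex of another gives $a_ma_n\le a_{m+n}$. Hence, as in \cite{Kla},
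\begin{equation}\label{e:tau}
\tau_d=\lim_{n\to\infty}a_n^{1/n}=\sup_n a_n^{1/n}
\end{equation}
exists. It is finite, and directed paths show that $\tau_d\ge d$. We put $x_c=1/\tau_d<1$.

\subsection{Results}

\begin{theo}\label{t:value}
For every $d\ge2$, \ $p^*(d)=1/(1+\tau_d)$.
\end{theo}

Everything known about $\tau_d$ now applies to $p^*(d)$. For example, the non-rigorous estimate $\tau_2\approx5.21$ of \cite{GR} gives $p^*(2)\approx0.161$. Mej\'ia Miranda and Slade \cite[Theorem 1.1]{MS} proved that, with $u=1/(2d)$,
\[
x_c=e^{-1}\Big[u+\tfrac32u^2+\big(\tfrac{115}{24}-\tfrac1{2e}\big)u^3\Big]+o(u^3).
\]
Substitution into $p^*=x_c/(1+x_c)$ gives the following expansion.

\begin{coro}
As $d\to\infty$,
\[
p^*(d)=\frac1e\Big[\frac1{2d}+\Big(\frac32-\frac1e\Big)\frac1{(2d)^2}+\Big(\frac{115}{24}-\frac7{2e}+\frac1{e^2}\Big)\frac1{(2d)^3}\Big]+o(d^{-3}).
\]
\end{coro}

The next theorem removes stationarity from the description of the two regimes.

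\begin{theo}\label{t:regimes}
Let $d\ge2$.
\begin{enumerate}
\item[(i)] If $p<p^*$, then $\LL(p)=\{\vac\}$ and $\G(p)=\emptyset$.
\item[(ii)] If $p>p^*$, there are $c,C>0$ such that for all $P\in\LL(p)\cup\G(p)$, $z\in\Z^d$ and $r\ge1$,
\[
P\big(V(\om)\cap(z+\La_r)=\emptyset\big)\le Ce^{-cr^d}.
\]
In particular $P(\om=\emptyset)=0$.
\end{enumerate}
\end{theo}

By \cite[Corollary 2]{D}, an element of $\LL_s(p)$ conditioned on $\om\neq\emptyset$ belongs to $\G_s(p)$. By \cite[Theorem 4]{D}, if $d=2$ and $p\ge1/2$, then $\G(p)$ is a singleton $\{P\}$ and every element of $\LL(p)$ has the form $\alpha P+(1-\alpha)\vac$. Part (ii) shows that $\alpha=1$, as was expected there.

\begin{coro}
For $p>p^*$ we have $\LL_s(p)\subset\G_s(p)$. For $d=2$ and $p\ge1/2$, the measures $Q_n^{\xi_n}$ converge to the unique Gibbs measure, whatever the boundary conditions.
\end{coro}

Let $\underline\rho(P)$ and $\overline\rho(P)$ be the lower and upper limits of $E_P|\om\cap\EE_n|/|\La_n|$ as $n\to\infty$. They coincide when $P$ is stationary.

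\begin{theo}\label{t:lower}
For every $d\ge2$ there is $c>0$ such that, for $p^*<p<p^*+c$ and $P\in\LL(p)\cup\G(p)$,
\[
\underline\rho(P)\ge c\,\frac{p-p^*}{|\log(p-p^*)|}.
\]
\end{theo}

In high dimension this is optimal up to the logarithm, and there is no liquid-gas transition.

\begin{theo}\label{t:critical}
\begin{enumerate}
\item[(i)] Let $d\ge2$ and suppose that
\begin{equation}\label{e:crit}
\sum_{n\ge1}n\,a_n\tau_d^{-n}<\infty .
\end{equation}
Then $\overline\rho(P)=0$ for all $P\in\LL(p^*)\cup\G(p^*)$. In particular $\G_s(p^*)=\emptyset$, and $\LL_s(p^*)$ contains no measure other than the vacuum.
\item[(ii)] Let $d\ge17$. Then \eqref{e:crit} holds, and there is $C>0$ such that $\overline\rho(P)\le C(p-p^*)$ for all $p\ge p^*$ and $P\in\LL(p)\cup\G(p)$.
\end{enumerate}
\end{theo}

Thus, for $d\ge17$, a stationary Gibbs measure exists if and only if $p>1/(1+\tau_d)$, and its density is $(p-p^*)^{1+o(1)}$ as $p\downarrow p^*$. We expect that $\G_s(p^*)=\emptyset$ in every dimension, but we have not proved it for $2\le d\le16$. The numerical exponents of \cite{HNG} indicate that \eqref{e:crit} holds exactly when $d\ge5$, so dimensions $2$, $3$ and $4$ should need another argument.

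\subsection{Main tools and ideas}

Theorems \ref{t:value}, \ref{t:lower} and \ref{t:critical} follow from estimates on the pressure near $x_c$. For the lower bound we superpose many large independent animals at a low density $t$. They can be recovered from their union once their overlaps are described, and the overlaps have density about $t^2$. For the upper bounds we cut a dense animal into pieces and let the pieces float freely in the cube. To reach the right exponent we start from the tree-graph decomposition of \cite{AN,BFG}, and use the fact that a long branch can be cut in many places.

Theorem \ref{t:regimes}(ii) is proved by filling holes, in the manner of \cite{DKY}. For Theorem \ref{t:regimes}(i) we first show that a subcritical state has only $O(s)$ open edges in $\La_s$. The inside of a large cube can then be shifted at bounded cost, which forces extremal states to be stationary. This last step adapts a classical argument for the absence of symmetry breaking \cite{Pfi}, \cite[Chapter 9]{Geo}.

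Unless we say otherwise, constants $c,C$ depend only on $d$ and, when it is fixed, on $p$.

\section{The pressure and lattice animals}\label{s:pressure}

\subsection{Boundary conditions}

A \emph{cube measure} on $B$ is either $\vac$ or one of the finitely many measures $Q_B^\xi$.

\begin{lemm}\label{l:markov}
Let $B'\subset B\setminus\partial B$ be cubes. Under $Q_B^\xi$, given $\om\setminus\EE_{B'}=\eta$, the law of $\om\cap\EE_{B'}$ is either $\vac$ or $Q_{B'}^{\xi'}$. Here the open classes of $\xi'$ form a partition of $V(\eta)\cap B'$, and the closed classes are singletons. The same holds under any $P\in\G(p)$.
\end{lemm}

\begin{proof}
Consider the contracted graph of $\eta$, or $\eta$ itself in the Gibbs case. If one of its components misses $B'$, then it is the only component and $\om\cap\EE_{B'}$ must be empty. Otherwise, group the vertices of $V(\eta)\cap B'\subset\partial B'$ according to the component that contains them.
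\end{proof}

Let $\M(p)$ be the set of probability measures whose marginal on every cube is a mixture of cube measures. It is convex and compact. Lemma \ref{l:markov} has the following consequence:
\begin{equation}\label{e:closed}
\text{\parbox{0.82\textwidth}{if $R_s$ is a mixture of cube measures on $z+\La_s$, with $z$ fixed, then every accumulation point of $R_s$ as $s\to\infty$ lies in $\M(p)$.}}
\end{equation}
It also shows that $\LL(p)\cup\G(p)\subset\M(p)$.

Let $Z_n(x)$ be the sum of $x^{|A|}$ over the animals $A\subset\EE_n$. This is the partition function when all classes are closed singletons. Let $F_n$ be the connected set of edges with both endpoints in $\partial\La_n$, and let $Z_n^\circ(x)$ be the same sum restricted to $A\supset F_n$.

\begin{lemm}\label{l:compare}
For each $x>0$ there is $C$ such that $Z_n^\circ(x)\le Z_n^\xi(x)\le e^{Cn^{d-1}}Z_n^\circ(x)$ for all $n$ and $\xi$.
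\end{lemm}

\begin{proof}
An animal containing $F_n$ is allowed for every $\xi$. Conversely, if $\om$ is allowed, then either all its components meet $\partial\La_n$, or it has only one. Add $F_n$ to $\om$ and, if needed, a straight segment joining $\om$ to $\partial\La_n$. The result is an animal containing $F_n$. This map adds at most $Cn^{d-1}$ edges, and each image has at most $e^{Cn^{d-1}}$ preimages.
\end{proof}

\subsection{Pressure}

By \cite[Proposition 3]{D}, which uses a different normalisation, the pressure
\[
\psi(x)=\lim_{n\to\infty}\frac1{|\La_n|}\log Z_n^{\xi_n}(x)\in[0,\infty)
\]
exists. By Lemma \ref{l:compare} the limit is uniform in the boundary conditions, and it can be computed with $Z_n$ or $Z_n^\circ$. The function $\psi$ is non-decreasing. The threshold is defined in \cite[Sections 3.7 and 4]{D} by
\begin{equation}\label{e:defp}
\frac{p^*}{1-p^*}=\sup\{x>0:\psi(x)=0\}.
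\end{equation}

For every $y>0$, Jensen's inequality gives
\begin{equation}\label{e:jensen}
\log(y/x)\;E_{Q_n^\xi}|\om|\le\log Z_n^\xi(y)-\log Z_n^\xi(x).
\end{equation}

\begin{lemm}\label{l:density}
Let $P\in\M(p)$ and $0<y<x<y'$. Then
\[
\overline\rho(P)\le\frac{\psi(y')-\psi(x)}{\log(y'/x)},\qquad\text{and, if }P(\om=\emptyset)=0,\qquad
\underline\rho(P)\ge\frac{\psi(x)-\psi(y)}{\log(x/y)}.
\]
\end{lemm}

\begin{proof}
Write the marginal of $P$ on $\La_n$ as a mixture and apply \eqref{e:jensen} to each $Q_n^\xi$. The weight of $\vac$ in the mixture is at most $P(\om\cap\EE_n=\emptyset)$, which tends to $P(\om=\emptyset)$.
\end{proof}

\begin{prop}\label{p:zero}
If $x\le x_c$, then $\psi(x)=0$.
\end{prop}

\begin{proof}
By \eqref{e:tau}, $a_kx^k\le1$ for all $k$. Hence $Z_n(x)\le|\La_n|\sum_{k\le|\EE_n|}a_kx^k\le|\La_n||\EE_n|$.
\end{proof}

\subsection{Lower bound for the pressure}

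Put $\phi(t)=-t\log t-(1-t)\log(1-t)+2dt\log2$. This function is concave, and it increases on $[0,1/2]$.

\begin{prop}\label{p:lower}
Let $x=x_ce^\eps\le1$ with $\eps>0$. For every $t\in(0,1/2)$,
\[
\psi(x)\ge t\,\big(\eps-\phi(t)\big).
\]
In particular $\psi>0$ on $(x_c,\infty)$, and $\psi(x_ce^\eps)\ge\eps^2/(5|\log\eps|)$ for small $\eps$.
\end{prop}

\begin{proof}
Let $k$ be a large integer and $L=\lceil((k+1)/t)^{1/d}\rceil$. Then $(k+1)/L^d\le t$. As $k\to\infty$ we have $k/L^d\to t$ and, since $d\ge2$, also $L/k\to0$.

Take $N=m^d$ translates of $\{1,\dots,L\}^d$, called cells, which tile a box of side $mL$. Independently for each cell $i$, choose a uniform vertex $u_i$ in the cell. Then choose $A_i$ uniformly among the $a_k$ animals with $k$ edges whose lexicographically first vertex is $u_i$. Joining the points $u_i$ of adjacent cells by shortest paths gives an animal $S$. It depends only on $u=(u_i)$, contains every $u_i$, and has at most $CNL$ edges and vertices. The union
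\[
\om=S\cup A_1\cup\dots\cup A_N
\]
is an animal. It lies in a fixed cube, which we may take to be $\La_n$ with $|\La_n|\sim NL^d$ as $m\to\infty$. Let $H$ denote Shannon entropy. The Gibbs variational inequality and $x\le1$ give
\begin{equation}\label{e:gibbs}
\log Z_n(x)\ge H(\om)+E|\om|\log x\ge H(\om\mid u)+N(k+CL)\log x .
\end{equation}

Call a pair $(i,v)$ with $v\in A_i$ \emph{shared} if $v\in S$, or if $v\in A_j$ for some $j\ne i$. The animals $A_j-u_j$ have the same law and are independent of $u$. So for every vertex $v$,
\[
\sum_j\Pr(v\in A_j)\le(k+1)/L^d\le t .
\]
By independence, the expected number of pairs shared with another $A_j$ is at most $N(k+1)t$. The remaining shared pairs involve distinct vertices of $S$, so there are at most $CNL$ of them.

Explore each $A_i$ from $u_i$ in breadth-first order. At a vertex $v$, write the letter $*$ if $(i,v)$ is not shared. Otherwise write the set of directions of the edges of $A_i$ at $v$, which takes at most $2^{2d}$ values. Complete the list to length $k+1$ with letters $*$. Concatenating over $i$ gives a word $w$ with $N(k+1)$ letters.

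If $(i,v)$ is not shared, the edges of $A_i$ at $v$ are exactly those of $\om$. The explorations can therefore be repeated from $(\om,u,w)$, and this triple determines all the $A_i$. A letter which differs from $*$ with probability $q$ has entropy at most $\phi(q)$. The average of $q$ over the letters is at most $t+CL/k<1/2$. By subadditivity of entropy and concavity of $\phi$,
\[
H(\om\mid u)\ge H\big((A_i)_i\mid u\big)-H(w)\ge N\log a_k-N(k+1)\,\phi(t+CL/k).
\]
Insert this in \eqref{e:gibbs}, divide by $NL^d$, and let $m\to\infty$ and then $k\to\infty$. We obtain $\psi(x)\ge t(\log\tau_d+\log x-\phi(t))$, which is the claim.

The bound is positive for small $t$, and $\psi$ is non-decreasing, so $\psi>0$ on $(x_c,\infty)$. For the last statement take $t=\eps/(2|\log\eps|)$, for which $\phi(t)\sim\eps/2$.
\end{proof}

\subsection{Upper bounds for the pressure}

The first bound holds in every dimension.

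\begin{prop}\label{p:pieces}
For every integer $k\ge1$, \ $\psi(x_ce^{1/k})\le e^3\sum_{j\ge k}a_jx_c^j$.
\end{prop}

\begin{proof}
We claim that an animal $A$ with $|A|\ge k$ is an edge-disjoint union of animals with sizes in $[k,3k)$. Take a rooted spanning tree of $A$, and attach each remaining edge as a new leaf at one of its endpoints. This gives a tree with the same edges, whose subtrees are animals. Suppose it has at least $3k$ edges, and choose a lowest vertex with at least $k$ edges below it. Each branch going down from this vertex has at most $k$ edges, so some union of these branches has size in $[k,2k)$. Remove this union. A tree with more than $k$ edges remains, and the claim follows by induction.

With $x=x_ce^{1/k}$, each piece $T$ satisfies $x^{|T|}\le e^3x_c^{|T|}$, and the set of pieces determines $A$. Hence
\[
Z_n(x)\le|\La_n|\sum_{j<k}a_jx^j+\prod_{T\subset\EE_n,\,|T|\ge k}\big(1+e^3x_c^{|T|}\big),
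\]
and the product is at most $\exp(e^3|\La_n|\sum_{j\ge k}a_jx_c^j)$.
\end{proof}

The second bound uses the susceptibility. A \emph{link} from $u$ is a triple $(T,u,v)$ where $T$ is an animal containing $u$ and $v$, or the triple $(\emptyset,u,u)$. Its weight at $y$ is $y^{|T|}$. The susceptibility $\chi(y)$ is the total weight of the links from a given vertex. Fitzner and van der Hofstad \cite[Corollary 1.3]{FH} proved, with computer assistance, that for $d\ge17$
\begin{equation}\label{e:chi}
\chi(y)\le C(x_c-y)^{-1/2}\qquad(0<y<x_c).
\end{equation}
For sufficiently large $d$ this is due to Hara and Slade \cite{HS}.

\begin{prop}\label{p:upper}
If \eqref{e:chi} holds, then \eqref{e:crit} holds and $\psi(x_ce^\eps)\le C\eps^2$ for all small $\eps>0$.
\end{prop}

\begin{proof}
Let $K\ge1$. Taking $y=x_ce^{-1/K}$ in \eqref{e:chi} gives
\begin{equation}\label{e:small}
\sum_{(T,0,v):\ |T|\le K}x_c^{|T|}\le C\sqrt K .
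\end{equation}
Every animal satisfies $|T|\le d|V(T)|$, so $\sum_{T\ni0,\,|T|\le K}|T|x_c^{|T|}\le C\sqrt K$. Summing over dyadic ranges of $|T|$, we get
\begin{equation}\label{e:tail}
\sum_{T\ni0,\ |T|\ge K}x_c^{|T|}\le\frac C{\sqrt K},\qquad
\sum_{T\ni0}\min(|T|,K)\,x_c^{|T|}\le C\sqrt K .
\end{equation}
The case $K=1$ implies \eqref{e:crit}.

Let $\kappa\in(0,1)$ be a constant, to be chosen in Step 3, and let $\eps\le\kappa^4$ be small. Put
\[
y=x_ce^{-\eps},\qquad s=\lceil\kappa\eps^{-1/2}\rceil,\qquad k=\kappa^4/\eps .
\]
The constants in Step 1 do not depend on $\kappa$.

\medskip
{\it Step 1: short links.} The \emph{spine} of a link $(T,u,v)$ is the shortest path $\gamma=(v_0,\dots,v_m)$ from $u$ to $v$ in $T$. Ties are broken by the lexicographic order of the steps. Every component of $T\setminus\gamma$ contains a vertex of $\gamma$. Let $R_j$ be the component whose first such vertex is $v_j$, and let $R_j=\emptyset$ if there is none. Let $T_j^-$ be the union of the first $j$ edges of $\gamma$ with $R_0,\dots,R_{j-1}$, and let $T_j^+=T\setminus T_j^-$. Then $(T_j^-,u,v_j)$ and $(T_j^+,v_j,v)$ are links, and $T_j^+$ is strictly decreasing in $j$.

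Call the link \emph{long} if $m\ge3s$, $|T_s^-|\ge k$ and $|T^+_{m-s}|\ge k$. Otherwise call it \emph{short}. We show that the total weight $\sigma$ at $y$ of the short links from a given vertex satisfies
\begin{equation}\label{e:sigma}
\sigma\le C_1\kappa\,\eps^{-1/2}.
\end{equation}

First consider the links with $m<3s$. The estimate for them is an analogue of the volume bound of \cite{KN} for percolation. Fix $\gamma$. The links with spine $\gamma$ have finite total weight at $x_c$ by \eqref{e:tail}, and we normalise this weight to a probability. Deleting $R_j$ does not change the spine. Hence $\Pr(R_j=R)\le x_c^{|R|}$ for each animal $R\ni v_j$. By \eqref{e:tail},
\[
E\min(|T|,K)\le3s+3sC\sqrt K\le K/2
\]
if $K=C's^2$ with $C'$ large. So at least half of the weight is carried by links with $|T|\le K$. Summing over $\gamma$ and using \eqref{e:small}, the links with $m<3s$ have total weight at most $Cs$.

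Next suppose that $m\ge3s$ and $|T_s^-|<k$. For each $j\in\{1,\dots,s\}$, split the link into $(T_j^-,u,v_j)$ and $(T_j^+,v_j,v)$. This pair determines the link and $j$, and its first member has fewer than $k$ edges. By \eqref{e:small} these links have total weight at most $C\sqrt k\,\chi(y)/s$. The case $|T_{m-s}^+|<k$ is the same, with $j\in\{m-s,\dots,m-1\}$. Since $\chi(y)\le C\eps^{-1/2}$, this proves \eqref{e:sigma}.

\medskip
{\it Step 2: trees of links.} Let $x=x_ce^\eps$ and $h=e^{2d\eps}-1\le3d\eps$. For every animal $A$,
\begin{equation}\label{e:marks}
x^{|A|}\le y^{|A|}(1+h)^{|V(A)|}=\sum_{M\subset V(A)}y^{|A|}h^{|M|}.
\end{equation}
We call the elements of $M$ marks. Given $u\in A$ and $M\neq\emptyset$, we decompose $(A,u,M)$ recursively.

If $M=\{v\}$, we keep the link $(A,u,v)$, followed by the mark $v$. If $|M|\ge2$, take a spanning tree rooted at $u$, and let $v$ be the last common ancestor of the marks. If $v\in M$, let $A_1=\emptyset$ and $M_1=\{v\}$. Otherwise let $A_1$ be one branch below $v$ which contains marks, and let $M_1$ be the set of these marks. Let $A_2$ be the rest of the tree below $v$, let $M_2=M\setminus M_1\ne\emptyset$, and let $T$ be the remainder of the tree. Add each edge of $A$ outside the tree to a non-empty one of $T,A_1,A_2$ which it touches. We keep the link $(T,u,v)$, followed by the decompositions of $(A_1,v,M_1)$ and $(A_2,v,M_2)$.

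The result is a binary tree of edge-disjoint links, with union $A$ and with one mark at each leaf. Fix one such decomposition for every pair $(A,M)$ with $M\neq\emptyset$.

\medskip
{\it Step 3: cutting the long links.} By \eqref{e:tail}, the animals containing $0$ with at least $k$ edges have total weight $b\le C_2\kappa^{-2}\sqrt\eps$ at $y$. Put $\theta=\kappa^2/C_2$. We define finite weighted objects recursively, with no constraint of disjointness.
\begin{itemize}
\item A \emph{branch} at $u$ is of one of two kinds. It may be an animal $T\ni u$ with $|T|\ge k$, of weight $\theta y^{|T|}$. It may be a short link $(T,u,v)$ with a node at $v$, of weight $y^{|T|}$ times that of the node.
\item A \emph{node} at $v$ is either a mark at $v$, of weight $h$, or an ordered pair of branches at $v$, with the product weight.
\item A \emph{block} at $v$ is an animal $T\ni v$ with $|T|\ge k$, with a node at $v$. Its weight is $(\theta s)^{-1}y^{|T|}$ times that of the node.
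\end{itemize}
The total weights $Y$ and $W$ of the branches and nodes at a given vertex satisfy the recursions $Y=\theta b+\sigma W$ and $W=h+Y^2$, where $\theta b\le\sqrt\eps$. Choose $\kappa$ so that $C_1\kappa(3d+4)\le1$. Then \eqref{e:sigma} and induction on the depth of the objects give
\[
Y\le2\sqrt\eps,\qquad W\le(3d+4)\eps .
\]
The blocks at a given vertex therefore have total weight $bW/(\theta s)\le C\eps^2$.

Now take $A\subset\EE_n$ and $M\ne\emptyset$, and suppose that the decomposition has $\ell$ long links. For each of them choose $j\in\{s+1,\dots,2s\}$, and replace the link by the two animals $T_j^-\ni u$ and $T_j^+\ni v$. Both have at least $k$ edges. The tree of links falls into one branch and a set of $\ell$ distinct blocks, all based at vertices of $\La_n$. The product of their weights is $s^{-\ell}y^{|A|}h^{|M|}$, and there are $s^\ell$ choices of cuts.

The branch and the set of blocks determine $A$ and $M$, and hence the decomposition. They also determine the cuts, because each long link contains the animal $T_j^+$ of exactly one block. Summing \eqref{e:marks} over $A$, with the terms $M=\emptyset$ treated separately, we find
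\[
Z_n(x)\le|\La_n|\,\chi(y)+|\La_n|\,Y\exp\big(C\eps^2|\La_n|\big).
\]
Hence $\psi(x)\le C\eps^2$.
\end{proof}

\section{Proofs of main results}\label{s:proofs}

{\it Theorem \ref{t:value}.} By Propositions \ref{p:zero} and \ref{p:lower}, $\psi(x)=0$ if and only if $x\le x_c$. By \eqref{e:defp}, $p^*/(1-p^*)=1/\tau_d$.

\medskip
{\it Theorem \ref{t:lower}.} Write $x=x_ce^\eps$, and note that $\eps$ is comparable to $p-p^*$ near $p^*$. By Theorem \ref{t:regimes}(ii), proved below, $P(\om=\emptyset)=0$. Lemma \ref{l:density} with $y=x_c$ and Proposition \ref{p:lower} give $\underline\rho(P)\ge\eps/(5|\log\eps|)$ for small $\eps$.

\medskip
{\it Theorem \ref{t:critical}.} At $p=p^*$, Lemma \ref{l:density} and Proposition \ref{p:pieces} give
\[
\overline\rho(P)\le k\,\psi(x_ce^{1/k})\le e^3\sum_{j\ge k}j\,a_jx_c^j .
\]
Under \eqref{e:crit} this tends to $0$ as $k\to\infty$. A stationary measure of density zero is the vacuum, which is not in $\G(p^*)$. This proves (i). For $d\ge17$, Proposition \ref{p:upper} gives \eqref{e:crit}, which settles $p=p^*$. For $x=x_ce^\eps$ with $\eps>0$ small, it gives $\overline\rho(P)\le\psi(x_ce^{2\eps})/\eps\le C\eps$. For the remaining values of $p$ we use $\overline\rho(P)\le d$.

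\subsection{Proof of Theorem \ref{t:regimes}(ii)}

Since $\psi(x)>0$, we have $Z_m^\circ(x)\ge e^{cm^d}$ for large $m$. We may assume that $r$ is large. We first prove the bound for $Q_n^\xi$, uniformly in $\xi$ and in $n$ such that $z+\La_r\subset\La_{n-1}$.

Call a vertex active if it lies in $V(\om)$ or in an open class. An allowed configuration has an active vertex. Let $D\le2n$ be the $\ell^\infty$ distance from $z$ to the active vertices. If $V(\om)$ misses $z+\La_r$, then $D>r$.

Fix $s$ with $r<s\le2n$. The box $(z+\La_{s-1})\cap\La_n$ has all its sides of length at least $s-1$. So it contains a translate $B$ of $\La_m$, where $m=\lfloor(s-1)/2\rfloor$. Let $\om$ be allowed with $D=s$. Then $\om$ has no edge in $\EE_B$. Choose an active vertex $v$ at distance $s$ from $z$, and a shortest path $\gamma$ from $v$ to $B$ which depends only on $v$. This path lies in $\La_n$, avoids $\EE_B$, and has at most $2ds$ edges.

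For every animal $A\subset\EE_B$ containing all the edges with both endpoints in $\partial B$, the configuration $\om\cup\gamma\cup A$ is allowed. It determines $A$, and it determines $\om$ once $v$ and $\om\cap\gamma$ are given. Hence
\[
Q_n^\xi(D=s)\,Z_m^\circ(x)\le(2s+1)^d\,\big(2/\min(x,1)\big)^{2ds}.
\]
As $d\ge2$, summation over $s>r$ gives the bound $Ce^{-cr^d}$.

The event in the theorem is local, so the bound passes to every $P\in\LL(p)$. If $P\in\G(p)$, its marginal on $\La_n$ is a mixture of cube measures. The weight of $\vac$ is at most $P(\om\cap\EE_n=\emptyset)$, which tends to $0$. So the bound holds for $P$ too. \qed

\subsection{Proof of Theorem \ref{t:regimes}(i)}

Here $x<x_c<1$. We prove the stronger statement $\M(p)=\{\vac\}$.

\begin{lemm}\label{l:linear}
There is $K$ such that $f(s):=E_P|\om\cap\EE_s|\le Ks$ for all $P\in\M(p)$ and $s\ge1$.
\end{lemm}

\begin{proof}
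Fix $y\in(x,x_c)$ and let $g=1+\sum_{A\ni0}y^{|A|}<\infty$. Let $\xi$ be a boundary condition on $\La_s$ whose closed classes are singletons, with $N$ vertices in open classes. If $N\ge1$, each component of an allowed configuration contains one of these vertices, so $Z_s^\xi(y)\le g^N$. If $N=0$, then $Z_s^\xi(y)\le|\La_s|g$.

Note that $(1+N)^{1/d}\le2s+1$. Divide $\La_s$ into at most $C(1+N)$ boxes of diameter at most $Cs(1+N)^{-1/d}$, and pick one point in each. Join the points of adjacent boxes, and join each of the $N$ vertices to the point of its box. This produces an allowed animal with at most $Cs(1+N)^{1-1/d}$ edges, and so a lower bound on $Z_s^\xi(x)$. By \eqref{e:jensen},
\[
E_{Q_s^\xi}|\om|\le C_0\,s\,(1+N)^{1-1/d}.
\]

Apply Lemma \ref{l:markov} to $\La_s\subset\La_{s+1}$. The resulting $N$ is at most the number of open edges in $\EE_{s+1}\setminus\EE_s$. By concavity,
\[
f(s)\le C_0\,s\,\big(1+f(s+1)-f(s)\big)^{1-1/d}.
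\]
Choose $K$ such that $(t/C_0)^{d/(d-1)}-1\ge2dt$ for all $t\ge K$. If $f(s)\ge Ks$ for some $s$, then $f(s+1)\ge(1+2d/s)f(s)\ge K(s+1)$. By iteration $f(n)$ grows at least like $n^{2d}$, which contradicts $f(n)\le d|\La_n|$.
\end{proof}

\begin{lemm}\label{l:shift}
Every extreme point $P$ of $\M(p)$ is stationary.
\end{lemm}

\begin{proof}
We prove invariance under the translation $\vartheta$ by the unit vector $e_1$; the other directions are identical. Call a set $\eta\subset\EE_{s+2}\setminus\EE_s$ \emph{sparse} if $|\eta|\le6K$. By Lemma \ref{l:linear}, there are infinitely many $s\ge2$ with $f(s+2)-f(s)\le3K$. For such $s$, the set $\om\cap(\EE_{s+2}\setminus\EE_s)$ is sparse with probability at least $1/2$.

\medskip
{\it Two modifications of a sparse set.} For $v\in V(\eta)$, let $J_v$ be the set of edges with both endpoints in $\partial\La_{s+2}\cap(v+\La_3)$. Since $v$ is within distance $2$ of $\partial\La_{s+2}$, the set $J_v$ is an animal which covers all these vertices. If $v$ and $v'$ are adjacent, then $J_v$ and $J_{v'}$ share a vertex. Let $J=\bigcup_vJ_v$.

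For $v\in I:=V(\eta)\cap\La_s$, choose a coordinate direction which leaves $\La_s$ at $v$. Let $\ell_v^0$ and $\ell_v^1$ be the straight paths in this direction from $v$ and from $v+e_1$ to $\partial\La_{s+2}$. Both end at vertices of $J_v$. For each $i\in\{0,1\}$ the paths $\ell_v^i$, $v\in I$, are vertex-disjoint. They meet $\La_s+ie_1$ only at their first vertex, and $\partial\La_{s+2}$ only at their last. Put
\[
\eta^i=J\cup\bigcup_{v\in I}\ell_v^i,\qquad i=0,1.
\]
There is a constant $K_1$, independent of $s$, with $|\eta^i|\le K_1$. Every vertex of $\eta$ is within distance $2$ of $V(\eta^i)$. So each $\eta^i$ comes from at most $K_2$ sparse sets, with $K_2$ also independent of $s$.

For every boundary condition $\xi$ on $\La_{s+2}$ and every $\om'\subset\EE_s$, the following hold.
\begin{enumerate}
\item[(a)] If $\eta\cup\om'$ is allowed, so is $\eta^0\cup\om'$. Indeed, each component of $\eta$ has been replaced by a connected set which contains all its vertices in $\partial\La_s\cup\partial\La_{s+2}$.
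\item[(b)] $\eta^0\cup\om'$ is allowed if and only if $\eta^1\cup(\om'+e_1)$ is allowed. Indeed, both graphs consist of $J$, a copy of $\om'$, and for each $v\in I$ a path from the copy of $v$ to the connected set $J_v$.
\end{enumerate}
It follows that, for $i=0,1$,
\begin{equation}\label{e:shift}
Q^\xi_{s+2}\big(\om\setminus\EE_{\La_s+ie_1}=\eta^i\big)\ge x^{K_1}\,Q^\xi_{s+2}\big(\om\setminus\EE_s=\eta\big).
\end{equation}
Suppose that the right side is positive. Let $q_{\xi,\eta}$ be the conditional law of $\om\cap\EE_s$ given the event on the left with $i=0$. It is a cube measure by Lemma \ref{l:markov}. By (b), the conditional law of $\om\cap\EE_{\La_s+e_1}$ given the event with $i=1$ is $\vartheta q_{\xi,\eta}$.

\medskip
{\it Conclusion.} Write the marginal of $P$ on $\La_{s+2}$ as a mixture of cube measures. Sample a measure from this mixture, and then sample $\eta=\om\setminus\EE_s$ from it. Let $R_s$ be the mean of $q_{\xi,\eta}$ given that $\eta$ is sparse, where $q_{\xi,\eta}$ is replaced by $\vac$ if the sampled measure is $\vac$. Put $c=x^{K_1}/(2K_2)\in(0,1)$.

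Decompose the marginals of $P$ on $\La_s$ and on $\La_s+e_1$ according to the sampled measure and to the configuration outside the smaller cube. By \eqref{e:shift} and the definition of $K_2$, they can be written as
\[
cR_s+(1-c)R_s'\qquad\text{and}\qquad c\,\vartheta R_s+(1-c)R_s'',
\]
where $R_s'$ and $R_s''$ are mixtures of cube measures on the respective cubes. Let $s\to\infty$ along a subsequence. By \eqref{e:closed},
\[
P=cR+(1-c)R'=c\,\vartheta R+(1-c)R''
\]
with $R,\vartheta R,R',R''\in\M(p)$. Since $P$ is extreme, $P=R=\vartheta R$.
\end{proof}

A stationary measure satisfying the bound of Lemma \ref{l:linear} is the vacuum, because $d\ge2$. So $\vac$ is the only extreme point of $\M(p)$, and $\M(p)=\{\vac\}$ by the Krein--Milman theorem. The set $\LL(p)$ is non-empty by compactness, and $\vac\notin\G(p)$. This proves Theorem \ref{t:regimes}(i). \qed

\end{document}
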